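# Confined singularities and Anosov dynamics in discrete systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit second order rational recurrences that confine all their singularities and are uniformly hyperbolic (Anosov) on their whole real phase space. They preserve an area, for which they are mixing with positive Kolmogorov–Sinai entropy. The Anosov range of parameters, the topological entropy in that range and the algebraic entropy are found exactly. Every generalized standard map of the torus is a limit of confining recurrences of the same type. A five-point lattice version is confining and Anosov for every spatial period $N\ge3$.

---

Whether a recurrence is regular or chaotic is often judged from its singularities. For special initial data a rational map may forget one of its coordinates. It passes the *singularity confinement test* [1] if the forgotten information always returns after finitely many steps. This discrete counterpart of the Painlevé test has produced many integrable equations. Hietarinta and Viallet [2] found, however, that it is also passed by $x_{n+1}+x_{n-1}=x_n+a/x_n^2$. The degrees of this map grow exponentially, so its algebraic entropy [3] is positive, and its computed orbits show islands among irregular regions.

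That map was later lifted to an automorphism of a rational surface [4], and many other confining non-integrable maps [5,6] and lattice equations [7] were found. Some confining maps are known to have positive, even maximal, topological entropy on their real points [8–10]. This does not describe a typical orbit, since topological entropy can be carried by a set of zero area. Positive algebraic entropy is even compatible with real dynamics conjugate to a rotation [11]. The results on typical orbits that we know concern large groups of automorphisms, or quotients of linear maps of complex tori (see [12]). In the other direction, rational Anosov maps have been built from Blaschke products [13], without regard to confinement.

Here we prove that a single confining recurrence can be chaotic in the strongest classical sense: *every* real orbit is exponentially unstable, there are no islands, and almost every orbit is equidistributed. The simplest example is

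$$
\frac{u_{n+1}+u_{n-1}}{1-R\,u_{n+1}u_{n-1}}=\frac{u_n(3R-u_n^2)}{R\,(R-3u_n^2)},\qquad
R=\frac{\mu+(\mu+4)u_n^2}{\mu-4+\mu u_n^2},\tag{1}
$$

with $\mu>12$.

Equation (1) belongs to a family that is easier to handle in other variables. Fix $\mu>4$ and an integer $k\ge1$. Let $C\subset\mathbb P^1\times\mathbb P^1$ be the smooth elliptic curve

$$
x+\frac1x+y+\frac1y=\mu,\qquad\text{that is,}\qquad (x+y)(1+xy)=\mu xy,\tag{2}
$$

and put

$$
\beta_\xi(x)=\frac{x-\xi}{1-\xi x},\qquad g(x,y)=\frac{x+y}{1+xy}.
$$

The family is

$$
\beta_\xi(x_{n+1})\,\beta_\xi(x_{n-1})=g(\xi,x_n)^k,\qquad(\xi,x_n)\in C.\tag{3}
$$

The two possible values of $\xi$ are reciprocal, and exchanging them inverts both sides. Hence (3) defines a birational map $\varphi:(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$. With

$$
x=\frac{1+iu}{1-iu},\qquad r=\frac{1+\xi}{1-\xi}\tag{4}
$$

we have $\beta_\xi(x)=(1+iru)/(1-iru)$, $g(\xi,x)=(1+iu/r)/(1-iu/r)$ and $r^2=R$. Thus (3) is (1) with the right side replaced by $r^{-1}\tan(k\arctan(u_n/r))$, and (1) is the case $k=3$. The real phase space, where both $u$'s lie in $\mathbb R\cup\{\infty\}$, is the torus $x_n=e^{i\theta_n}$.

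As $\mu\to\infty$, equation (3) becomes the cat map $x_{n+1}x_{n-1}=x_n^k$, which does not confine for $k\ge3$. Our deformation uses involutions that preserve a pencil of lines and an elliptic curve, as do the QRT maps [14] and Blanc's automorphisms [15]. Its left side resembles the elliptic three-leg equations of [16].

Set $\kappa=k(1-4/\mu)$. We shall prove the following.

**(A)** *All singularities of (3), over $\mathbb C$, are confined: $\varphi$ lifts to an automorphism of a rational surface.*

**(B)** *The algebraic entropy $\mathcal E$ is given by*

$$
2\cosh\mathcal E=\begin{cases}2k-2,&k\text{ even},\\[2pt] \tfrac12\big(2k-1+\sqrt{(2k-1)^2+8}\,\big),&k\text{ odd}.\end{cases}\tag{5}
$$

**(C)** *On the torus, $\varphi$ is an analytic diffeomorphism preserving an analytic area form. It is Anosov if and only if $\kappa>2$.*

**(D)** *For $\kappa>2$ it is Bernoulli for this area, with exponential decay of correlations of Hölder functions, and it is topologically conjugate to the cat map. Its Kolmogorov–Sinai and topological entropies satisfy*

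$$
0<\operatorname{arccosh}\frac\kappa2\le h_{\rm KS}\le h_{\rm top}=\operatorname{arccosh}\frac k2.\tag{6}
$$

We begin with the test in its usual form. Near the origin $C$ is the graph of $\xi(y)=-y-\mu y^2+\dots$, and $\xi(\xi(y))=y$ because $C$ is symmetric. Writing $\eta=(-\mu\epsilon^2)^k$, we obtain

$$
\begin{aligned}
x_{-1}&=\alpha, & x_0&=\epsilon,\\
x_1&=\xi(\epsilon)+\eta/\alpha+\dots, & \xi(x_1)&=\epsilon-\eta/\alpha+\dots.
\end{aligned}
$$

At the next step $\beta_{\xi(x_1)}(x_0)=\eta/\alpha+\dots$, while the right side of (3) is $\eta+\dots$. Therefore $x_2=\alpha+O(\epsilon)$, and the pattern is $\alpha\to0\to0\to\alpha$. The symmetry $x_n\to1/x_n$ gives the pattern $\alpha\to\infty\to\infty\to\alpha$.

To account for every singularity, and for later use, we treat the more general equation

$$
\beta_\xi(x_{n+1})\,\beta_\xi(x_{n-1})=h(\xi,x_n).\tag{7}
$$

Here $h$ is a rational function on $C$ with $h\cdot(h\circ\iota)=1$, where $\iota(x,y)=(1/x,y)$. We write $\varphi=\sigma\circ I$, where $\sigma(x,y)=(y,x)$ and $I$ is the involution $(x_{n-1},x_n)\mapsto(x_{n+1},x_n)$. The four fixed points of $\iota$ on $C$ have $x=\pm1$, and $h=\pm1$ at each of them.

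*Criterion. Let $B=\sum B(b)\,b$ be an effective divisor on $C$ such that*

1. *$B(b)-B(\iota b)=\operatorname{ord}_b h$ for all $b$;*
2. *if $\iota b=b$, then $B(b)\le1$, with equality when $h(b)=-1$;*
3. *$\sigma B=B$.*

*Blow up each point $b$ successively $B(b)$ times, always on the proper transform of $C$. Then $\varphi$ is an automorphism of the resulting surface $X$.*

By the third condition $\sigma$ lifts to $X$. It remains to show that $I$ contracts no curve of $X$, since a birational involution of a smooth projective surface with this property is an automorphism. As $I$ preserves $y$, only the components of the fibres $y=y_0$ have to be examined.

Suppose first that the line $y=y_0$ meets $C$ in two points, $b=(\xi,y_0)$ with $\xi$ finite, and $\iota b$. Take a local coordinate $\epsilon$ at $y_0$, and the coordinate $z=\beta_{\xi(y)}(x)$ along the fibres. The two branches of $C$ are $z=0$ and $z=\infty$. The fibre of $X$ is a chain of curves $F_i$, with $-B(\iota b)\le i\le B(b)$, and $z/\epsilon^i$ is a coordinate on $F_i$. Since $I$ is $z\mapsto h/z$, the first condition shows that it maps $F_i$ onto $F_{B(b)-B(\iota b)-i}$. It thus reverses the chain.

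Suppose next that the line is tangent to $C$ at $b=(-1,y_0)$. The case $b=(1,y_0)$ is the same, because $\beta_{-\xi}(-x)=-\beta_\xi(x)$. In the variables (4), $R=r^2$ is a local coordinate at $y_0$, the point $b$ is $(u,R)=(\infty,0)$, and $\iota$ changes the sign of $r$. So $h=(1+irT)/(1-irT)$ with $T$ a function of $y$, and $I:u\mapsto\tilde u$ reads

$$
\tilde u=\frac{T-u}{1+RTu},\qquad\text{or}\qquad R\tilde u=\frac{1-RSu}{S+u}\quad\text{with }S=\frac1{RT}.\tag{8}
$$

If $h(b)=1$, then $T$ is regular at $R=0$. In this case $I$ is an isomorphism near the line and fixes $b$, so it lifts whether or not $b$ is blown up. If $h(b)=-1$, then $S$ is regular. As $Ru$ is a coordinate on the exceptional curve over $b$, the second formula shows that $I$ exchanges that curve with the line. This proves the criterion.

The criterion implies confinement. An automorphism permutes the curves of $X$, and only finitely many of them are exceptional. A curve of $\mathbb P^1\times\mathbb P^1$ that is sent to an exceptional curve must therefore come back to a non-exceptional one.

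On $C$ we have $g=(x+y)^2/(\mu xy)=\mu xy/(1+xy)^2$. Hence $g$ has double zeros at $(0,0)$ and $(\infty,\infty)$, double poles at their images under $\iota$, and no other zeros or poles. Moreover $g(\pm1,y)=\pm1$. Let $\nu=0$ for even $k$ and $\nu=1$ for odd $k$, and let $\rho+1/\rho=\mu+2$. For $h=g^k$ the three conditions hold with

$$
B=2k\big[(0,0)+(\infty,\infty)\big]+\nu\sum_\pm\big[(-1,\rho^{\pm1})+(\rho^{\pm1},-1)\big].\tag{9}
$$

This proves (A). For odd $k$ the last four points give two further patterns, $\rho^{\pm1}\to-1\to\rho^{\mp1}$.

The degrees follow from the same description. Let $H_x$ and $H_y$ be the classes of the lines $x=\text{const}$ and $y=\text{const}$. Let $E$, $E'$, $E''$ be the sums of the total exceptional classes over the first two points of (9), over $(-1,\rho^{\pm1})$, and over $(\rho^{\pm1},-1)$. They have $4k$, $2\nu$ and $2\nu$ terms. The swap $\sigma$ fixes $E$ and exchanges $E'$ with $E''$.

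By the fibre computation, $I$ sends each term of $E$ or $E'$ to $H_y$ minus a term of the same sum, and it permutes the terms of $E''$. It also fixes $H_y$ and preserves intersection numbers, so

$$
\begin{gathered}
I^*E=4kH_y-E,\qquad I^*E'=2\nu H_y-E',\qquad I^*E''=E'',\\
I^*H_x=H_x+(2k+\nu)H_y-E-E'.
\end{gathered}\tag{10}
$$

The coefficient $2k+\nu$ is forced by $(I^*H_x)^2=0$.

Let $d_n$ be the degree of $x_n$ in $x_1$ for generic fixed $x_0$. Its degree in $x_0$ is then $d_{n-1}$. Intersecting (10) with the successive images of the line $x=x_0$ gives

$$
\begin{gathered}
d_{n+1}=d_{n-1}+(2k+\nu)d_n-e_n-e'_n,\\
e_{n+1}=4kd_n-e_n,\qquad e'_{n+2}=2\nu d_n-e'_n,
\end{gathered}
$$

with $d_1=1$ and $d_0=e_1=e'_1=e'_2=0$. The generating function is

$$
\sum_{n\ge1}d_nt^n=\frac{t}{1-t^2}\left[1-\frac{2kt}{(1+t)^2}-\frac{\nu t}{1+t^2}\right]^{-1}.\tag{11}
$$

Its pole of least modulus is $t=e^{-\mathcal E}$, where $s=2\cosh\mathcal E$ is the largest root of $2k/(s+2)+\nu/s=1$. This is (B). For equation (1) the degrees are $1,7,38,199,1033,\dots$

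We now turn to real orbits. Put $x=e^{i\theta}$, $y=e^{i\phi}$ and

$$
c=\frac\mu2-\cos\phi,\qquad p(\theta,\phi)=\frac\mu2-\cos\theta-\cos\phi,\qquad a=\frac\mu2-2>0.
$$

Since $\xi+1/\xi=2c>2$, we may take $\xi\in(0,1)$, depending analytically on $\phi$. Then $\beta_\xi$ preserves the unit circle and $|g|=1$, so $\varphi$ is an analytic diffeomorphism of the torus. Shrinking $\xi$ to $0$ shows that it is homotopic to the cat map.

Differentiating $\arg\beta_\xi(e^{i\theta})=\theta+2\sum_{m\ge1}\xi^m\sin(m\theta)/m$, and using $g(\xi,y)=-\beta_\xi(-y)$, we find

$$
d\arg\beta_\xi(x)=\frac{(c^2-1)\,d\theta-\sin\theta\sin\phi\,d\phi}{p\,\sqrt{c^2-1}},\qquad
d\arg g=\frac{(c-\cos\phi)\,d\phi}{\sqrt{c^2-1}}.\tag{12}
$$

At fixed $\phi$, therefore, $I$ changes the sign of $d\theta/p$. As $p$ is symmetric, $\varphi$ preserves the area form $d\theta\wedge d\phi/p$.

Consider an equation $\prod_{l=1}^q\beta_\xi(e^{i\vartheta_l})=g^k$ linking a site with angle $\phi$ to $q$ neighbours with angles $\vartheta_l$. For (3) we have $q=2$. By (12), the variations $v$ of $\phi$ and $v^{(l)}$ of $\vartheta_l$ satisfy

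$$
\begin{gathered}
\sum_l\frac{v^{(l)}-v}{p(\vartheta_l,\phi)}=\gamma v,\\
(c^2-1)\gamma=k(c-\cos\phi)-\sum_l\frac{c^2-1-\sin\vartheta_l\sin\phi}{p(\vartheta_l,\phi)}.
\end{gathered}\tag{13}
$$

The key estimate is that, for all $\theta$ and $\phi$,

$$
\frac{c^2-1-\sin\theta\sin\phi}{p(\theta,\phi)}\le\frac{a+2}{a}\,(c-\cos\phi).\tag{14}
$$

To see this, let $\delta=1-\cos\phi$ and $\delta'=1-\cos\theta$. Then

$$
c-\cos\phi=a+2\delta,\qquad p=a+\delta+\delta',\qquad c^2-1=(a+\delta)(a+\delta+2),
$$

and $|\sin\theta\sin\phi|\le\frac12(\sin^2\theta+\sin^2\phi)\le\delta+\delta'$. So (14) follows from

$$
\begin{aligned}
&(a+2)(a+2\delta)(a+\delta+\delta')-a\big[(a+\delta)(a+\delta+2)+\delta+\delta'\big]\\
&\qquad=\delta\big[(a+\delta)(a+4)-a\big]+\delta'\big[(a+2)(a+2\delta)-a\big]\ \ge\ 0.
\end{aligned}
$$

We also have $(a+2)(c-\cos\phi)=c^2-\cos^2\phi\ge c^2-1$, and $\kappa=ka/(a+2)$. Together with (13) and (14), this gives the uniform bounds

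$$
p\ge a,\qquad\gamma\ge\frac{\kappa-q}{a}\qquad\text{whenever }\kappa\ge q.\tag{15}
$$

When all angles vanish, $p=a$ and $\gamma=(\kappa-q)/a$, whatever the value of $\kappa$.

Along an orbit of (3), let $v_n$ be the variation of $\theta_n$, and put $p_n=p(\theta_{n-1},\theta_n)$ and $w_n=(v_n-v_{n-1})/p_n$. The pair $(v_n,w_n)$ gives global coordinates on the tangent planes, in which (13) becomes

$$
\begin{pmatrix}v_{n+1}\\w_{n+1}\end{pmatrix}=
\begin{pmatrix}1+p_{n+1}\gamma_n&p_{n+1}\\ \gamma_n&1\end{pmatrix}
\begin{pmatrix}v_n\\w_n\end{pmatrix}.\tag{16}
$$

The quadratic form $Q_n=v_nw_n$ then obeys

$$
Q_{n+1}-Q_n=\gamma_nv_n^2+p_{n+1}w_{n+1}^2.\tag{17}
$$

Lewowicz's theorem [17] says that a diffeomorphism of a compact manifold is Anosov if some continuous nondegenerate quadratic form increases strictly on every nonzero tangent vector. By (15) and (17), this is the case for $\kappa>2$. Conversely, at the fixed point $\theta_n=0$ the matrix (16) has determinant $1$ and trace $\kappa>0$, so that point is not hyperbolic if $\kappa\le2$. This proves (C).

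For (D) we use three classical facts about a $C^2$ Anosov diffeomorphism of a torus that preserves a smooth volume.

- It is Bernoulli, with exponential decay of correlations of Hölder functions [18].
- It is topologically conjugate to the linear map in its homotopy class [19].
- Its entropy $h_{\rm KS}$ is the sum of the positive Lyapunov exponents [20].

The conjugacy gives $h_{\rm top}$, and $h_{\rm KS}\le h_{\rm top}$ is the variational principle. By (15), every matrix (16) dominates, entry by entry, the positive matrix at the fixed point. Hence every orbit has top Lyapunov exponent at least $\operatorname{arccosh}(\kappa/2)$, which completes (6).

In particular, every measurable conserved quantity is constant almost everywhere. The conjugacy to the cat map is not a smooth change of variables, because the trace at the fixed point is $\kappa$ and not $k$.

The same family contains an integrable map for comparison. For $k=2$, formula (11) gives $d_n=n^2$, and

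$$
K(x,y)=\frac{(x+y)^2}{\mu xy-(x+y)(1+xy)}
$$

is conserved. Indeed, $K$ is symmetric, and on each line $y=\text{const}$ it is proportional to $(z+g)^2/z$, which is unchanged by $z\mapsto g^2/z$. This is a QRT map. Its only singularity patterns are $\alpha\to0\to0\to\alpha$ and $\alpha\to\infty\to\infty\to\alpha$. These are also the only patterns for $k=4$, which is Anosov when $\mu>8$.

The construction is not limited to the cat map. Consider any generalized standard map

$$
\theta_{n+1}+\theta_{n-1}=F(\theta_n)\pmod{2\pi},\tag{18}
$$

where $F$ is a smooth map of the circle to itself. Chirikov's map, with $F=2\theta+\lambda\sin\theta$, is an example.

**(E)** *Every map (18) is a $C^\infty$ limit of recurrences (7) that confine all their singularities and are analytic area preserving diffeomorphisms of the torus.*

Write $F(\phi)=k\phi+2f(\phi)$, with $f$ periodic and $k$ now any integer. Approximate $e^{if}$ in the $C^\infty$ topology by a Laurent polynomial $A(y)$ without zeros on the unit circle, and put $A^*(y)=\overline{A(1/\bar y)}$. Choose $m$ larger than the modulus of every exponent in $A$, and set

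$$
\begin{gathered}
G=x^{-m}A(y)+x^mA^*(y)+y^{-m}A(x)+y^mA^*(x),\\
h=g^k\,\frac{G}{G\circ\iota}.
\end{gathered}\tag{19}
$$

For $|y|=1$ the root $\xi$ is real, and $G(1/\xi,y)=\overline{G(\xi,y)}$. Moreover $\xi^mG(\xi,y)$ is a polynomial in $\xi$ with constant term $A(y)$.

As $\mu\to\infty$, the root $\xi\in(0,1)$ tends to $0$ with all its derivatives. Hence, for large $\mu$, $G$ has no zeros on $C$ over $|y|=1$, and $|h|=1$ there. Also $h\to y^kA/\bar A$ and $\beta_\xi(x)\to x$ in the $C^\infty$ topology. So (7) approximates (18), and by (12) it preserves $d\theta\wedge d\phi/p$. After normalization this form tends to the flat area form.

To check confinement, let $D$ be the sum of the four points of $C$ with $x,y\in\{0,\infty\}$. Let $\Sigma$ be the sum of the eight points with $x=\pm1$ or $y=\pm1$. Both are invariant under $\iota$ and $\sigma$. The function $G$ is symmetric and has poles only on $D$. It does not vanish over $y=\pm1$, and so by symmetry it does not vanish on $\Sigma$. For large $M$ the divisor

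$$
B=\operatorname{div}G+2k\big[(0,0)+(\infty,\infty)\big]+MD+\Sigma
$$

is therefore effective and satisfies the criterion. This proves (E).

A second extension is to many degrees of freedom. On the square lattice consider

$$
\beta_\xi(x_{n+1,j})\,\beta_\xi(x_{n-1,j})\,\beta_\xi(x_{n,j+1})\,\beta_\xi(x_{n,j-1})=g(\xi,x_{n,j})^k,\tag{20}
$$

where $(\xi,x_{n,j})\in C$, $k\ge1$, and $j$ is taken modulo $N\ge3$. For $\mu\to\infty$ this is the linear "spatiotemporal cat" of [21]. The time step $\varphi=\sigma\circ I$ now acts on $2N$ variables $x_j=x_{n-1,j}$ and $y_j=x_{n,j}$.

**(F)** *Equation (20) confines all its singularities: every hypersurface contracted by $\varphi$ is mapped birationally onto a hypersurface by a later iterate. On the real torus $\varphi$ is a symplectic diffeomorphism. It is Anosov if and only if $\kappa>4$, and it is then Bernoulli, with*

$$
h_{\rm KS}\ge\frac N2\log\big(1+2\sqrt{\kappa-4}\,\big).
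$$

For confinement it suffices, as before, to add finitely many exceptional divisors to the hypersurfaces of $(\mathbb P^1)^{2N}$ so that $\sigma$ and $I$ permute the whole collection. We add the exceptional curves of $X$, defined by (9), in each factor $(x_j,y_j)$, multiplied by the remaining factors. We also add the exceptional divisors of the blow-ups of

$$
Z_j=\{(y_j,y_{j+1})\in C,\quad x_jy_{j+1}=1,\quad x_{j+1}y_j=1\}.
$$

Since $C$ is invariant under $\sigma$ and under $(x,y)\mapsto(1/x,1/y)$, the swap preserves each $Z_j$. Hence it permutes the collection.

The involution $I$ fixes all the $y_j$. It acts on $x_j$ as in (7), with $h$ replaced by

$$
h_j=\frac{g^k}{\beta_\xi(y_{j-1})\,\beta_\xi(y_{j+1})}.
$$

It can therefore degenerate only over two kinds of hypersurfaces in the $y$ variables.

The first kind is $y_j=y_0$. At a generic point only the $j$th factor can degenerate. There $h_j$ has the same orders as $g^k$. It also has the same values at the fixed points of $\iota$, because $\beta_{\pm1}\equiv\mp1$. The proof of the criterion thus applies, with the other variables as parameters.

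The second kind is $(y_j,y_{j+1})\in C$, with local equation $\epsilon=0$. At a generic point exactly the factors $j$ and $j+1$ degenerate. Choose the branches with $\xi(y_j)=y_{j+1}$ and $\xi(y_{j+1})=y_j$ on this hypersurface, and put $z_l=1/\beta_{\xi(y_l)}(x_l)$ for $l=j,j+1$. Both $h_l$ have simple poles at $\epsilon=0$, so $I$ sends $z_l$ to $\epsilon/z_l$ times a unit. It therefore exchanges the hypersurface with the exceptional divisor over $\{\epsilon=z_j=z_{j+1}=0\}$, which is $Z_j$. This establishes confinement.

For the real dynamics we use (13) with $q=4$. With $v_n,w_n\in\mathbb R^N$ defined site by site as before, it becomes

$$
w_{n+1}=w_n+\Gamma_nv_n,\qquad v_{n+1}=v_n+P_{n+1}w_{n+1}.
$$

Here $P_{n+1}$ is diagonal with entries $p(\theta_{n,j},\theta_{n+1,j})$, and $\Gamma_n$ is the symmetric matrix with

$$
v\cdot\Gamma_nv=\sum_j\gamma_{n,j}v_j^2+\sum_j\frac{(v_{j+1}-v_j)^2}{p(\theta_{n,j},\theta_{n,j+1})}.
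$$

Symmetry of these matrices means that $\sum_j d\theta_{n-1,j}\wedge d\theta_{n,j}/p$ is preserved.

For $\kappa>4$, (15) gives $P_{n+1}\ge a$ and $\Gamma_n\ge(\kappa-4)/a$. The form $Q_n=v_n\cdot w_n$ then increases strictly, so $\varphi$ is Anosov and hence Bernoulli. Since $v_n\cdot w_{n+1}\ge Q_n$, we have more precisely

$$
\begin{aligned}
Q_{n+1}-Q_n&=v_n\cdot\Gamma_nv_n+w_{n+1}\cdot P_{n+1}w_{n+1}\\
&\ge2\sqrt{\kappa-4}\,|v_n|\,|w_{n+1}|\ \ge\ 2\sqrt{\kappa-4}\;Q_n.
\end{aligned}
$$

On an unstable vector $Q$ is positive, because it increases along the orbit and tends to $0$ in the past. Each of the $N$ positive Lyapunov exponents is thus at least $\frac12\log(1+2\sqrt{\kappa-4})$, which gives the entropy bound.

For $\kappa\le4$, spatially constant variations of the solution $\theta_{n,j}=0$ obey $v_{n+1}+v_{n-1}=(\kappa-2)v_n$. As $|\kappa-2|\le2$, this fixed point is not hyperbolic. The proof of (F) is complete.

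Singularity confinement is thus compatible with uniform hyperbolicity of the entire real phase space, and with an entropy proportional to the size of the system. By (E), it also excludes no behaviour of generalized standard maps that persists under small perturbations. The reason is visible in the construction. Confinement is decided on the curve $C$, which has no real points, and it leaves the map on the real torus almost free.

For $k\ge3$ and $\kappa<2$ the origin of (3) is elliptic, and we make no claim about typical orbits there. The family offers a setting in which the passage from an elliptic fixed point to complete chaos occurs at an exactly known parameter, while the singularity patterns and the algebraic entropy do not change.

---

[1] B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. **67**, 1825 (1991).

[2] J. Hietarinta and C. Viallet, Phys. Rev. Lett. **81**, 325 (1998).

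[3] M. P. Bellon and C.-M. Viallet, Commun. Math. Phys. **204**, 425 (1999).

[4] T. Takenawa, J. Phys. A **34**, L95 (2001).

[5] A. N. W. Hone, arXiv:nlin/0602007.

[6] A. Stokes, T. Mase, R. Willox and B. Grammaticos, arXiv:2306.01372.

[7] M. Kanki, T. Mase and T. Tokihiro, arXiv:1512.09168.

[8] E. Bedford and K. Kim, J. Geom. Anal. **19**, 553 (2009).

[9] J. Diller and K. Kim, arXiv:1710.07665.

[10] K. Kim and I. Park, arXiv:2508.14728.

[11] A. Moncet, arXiv:1206.3692; J. Cao, arXiv:2609.38013.

[12] S. Cantat and R. Dujardin, arXiv:2310.01303.

[13] E. R. Pujals and M. Shub, Ergodic Theory Dynam. Systems **28**, 575 (2008); J. Slipantschuk, O. F. Bandtlow and W. Just, arXiv:1605.02883 and arXiv:2211.05925.

[14] G. R. W. Quispel, J. A. G. Roberts and C. J. Thompson, Phys. Lett. A **126**, 419 (1988).

[15] J. Blanc, Michigan Math. J. **56**, 315 (2008).

[16] V. E. Adler and Yu. B. Suris, Int. Math. Res. Not. **2004**, 2523.

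[17] J. Lewowicz, J. Differential Equations **38**, 192 (1980).

[18] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, 1975).

[19] A. Manning, Amer. J. Math. **96**, 422 (1974).

[20] Ya. B. Pesin, Russian Math. Surveys **32**, no. 4, 55 (1977).

[21] B. Gutkin and V. Osipov, Nonlinearity **29**, 325 (2016); B. Gutkin, L. Han, R. Jafari, A. K. Saremi and P. Cvitanović, arXiv:1912.02940.
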